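# The Siegel operator for orthogonal groups of arbitrary lattices and levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Scheithauer determined which Klingen–Eisenstein series of level one on the unimodular lattice $II_{n,2}$ are holomorphic. We extend their theorem to every lattice of signature $(n,2)$ with $n\ge5$, every congruence subgroup and every integral weight. We classify the forms of singular weight for even $n\geq 6$ and show that there are none for odd $n\ge7$. We also prove unconditionally that the modular variety of $II_{34,2}$ is of general type.

## 1. Known results and new results

### Known results

Müller and Scheithauer [MS] work with $II_{n,2}$ at level one, so $n\equiv2\bmod 8$ and the weight $k$ is even. Let $f\in S_k(\mathrm{SL}_2(\mathbb Z))$ be an eigenform, and let $v$ be a Hecke eigenfunction on the genus $II_{n-2,0}$ with Arthur parameter $\bigoplus\pi_i[d_i]$. They prove that the Eisenstein series of $f\otimes v$ is holomorphic, or equivalently that $f\otimes v$ is the boundary value of a holomorphic form, exactly in these cases:

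- $k\ge n+2$;
- $k=n$, and $L(\frac12,\pi_f\times\pi_i)=0$ for some $i$ with $d_i=1$;
- $k\le n-2$, all $L(\frac12,\pi_f\times\pi_i)$ with $d_i=n-k-1$ are nonzero, and, if $k<n-2$, $\pi_f[n-k-2]$ is a summand of the parameter.

They deduce the classification of singular weight forms on $II_{n,2}$. They also show that its modular variety is of general type for $n=26$, and for $n=34$ *provided* there are at most $10^{33}$ chiral even unimodular lattices of rank 32. The cases $n\le18$ and $n\ge42$ are in [GHS3].

For other lattices, Kiefer [Ki] studied singular weight forms whose boundary values are Eisenstein series. Wang and Williams [WW] proved non-existence results for singular Borcherds products, and noted that no such product is known for odd $n\geq5$.

The weighted fundamental lemma, assumed in [MS], is proved in the recent preprint [HD]. I therefore use Arthur's classification freely and claim no credit for removing that hypothesis.

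### Notation

Let $V$ be any rational quadratic space of signature $(n,2)$ with $n\ge5$. Then $V$ is the sum of two hyperbolic planes and a positive definite space $W$. Put $G=\mathrm{SO}(V)$, and let $P$ be the parabolic subgroup with Levi factor $\mathrm{GL}_2\times\mathrm{SO}(W)$.

For an integer $k\ge2$, let $\mathcal M_k$ be the $G(\mathbb A_f)$-module of holomorphic forms of weight $k$ and all levels. Let $\mathcal M^1_k$ consist of the forms vanishing at all zero-dimensional cusps. Put
$$s_0=\frac{k-n+1}2,\qquad t=|s_0|,\qquad \nu=|\det|.$$

Let $\pi$ run over the unitary cuspidal representations attached to elliptic newforms of weight $k$, of any level and character. Let $\sigma$ run over the summands in a fixed irreducible decomposition of the locally constant functions on $\mathrm{SO}(W)(\mathbb Q)\backslash\mathrm{SO}(W)(\mathbb A_f)$. Write $\psi=\bigoplus\pi_i[d_i]$ for the Arthur parameter of $\sigma$.

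Let $B(\pi,\sigma)$ be the space of weight $k$ vectors in the normalized induction $\mathrm{Ind}_P^G(\pi\otimes\sigma)$, and put $B=\bigoplus B(\pi,\sigma)$. Extend $\nu$ to a function $y$ on $G(\mathbb A)$ by the Iwasawa decomposition.

The constant term of $F\in\mathcal M_k^1$ along $P$ is $\Phi(F)y^{s_0}$ with $\Phi(F)\in B$. This $\Phi$ is the Siegel operator: it records the restrictions of $F$ to all one-dimensional cusps. We determine
$$H=\Phi(\mathcal M_k^1)\subset B.$$

Let $E(\varphi,s)$ be the Eisenstein series of $\varphi y^s$. Let $M(s):B(\pi,\sigma)\to B(\pi^\vee,\sigma)$ be the standard intertwining operator, with local factors $M_p(s)$. Put $\varrho=\wedge^2$ for even $n$ and $\varrho=\mathrm{Sym}^2$ for odd $n$, and set
$$r(s)=\prod_{p<\infty}r_p(s)=\frac{L(2s,\pi,\varrho)}{L(2s+1,\pi,\varrho)}\prod_i\frac{L(s-\frac{d_i-1}2,\pi\times\pi_i)}{L(s+\frac{d_i+1}2,\pi\times\pi_i)}.$$
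Let $e_p\in\mathbb Z$ be the order of $N_p(s)=r_p(s)^{-1}M_p(s)$ at $s=t$, and let $N_p^*$ be its leading coefficient.

For $k=n$ or $k\le n-2$ we shall see that almost all $e_p$ vanish. In these weights, call $(\pi,\sigma)$ **resonant** if both of the following hold.

- **(R1)** $\pi\cong\pi^\vee$ and, if $k<n-2$, $\pi[n-k-2]$ is a summand of $\psi$.
- **(R2)** $\displaystyle\sum_{d_i=2t}\operatorname{ord}_{s=1/2}L(s,\pi\times\pi_i)+\sum_pe_p=0$.

### New results

**Theorem A.** Every element of $H$ is the boundary value of a holomorphic value or residue of an Eisenstein series. The space $H$ is as follows.

1. If $k\ge n+1$, then $H=B$.
2. If $k=n-1$, then $H$ is the fixed space of the involution $M(0)$.
3. If $k=n$ or $k\le n-2$, then $H=\bigoplus H(\pi,\sigma)$, where $H(\pi,\sigma)\subset B(\pi,\sigma)$ is given by the table.

| | resonant | not resonant |
|---|---|---|
| $k=n$ | $\ker\bigotimes_pN_p^*\ne B(\pi,\sigma)$ | $B(\pi,\sigma)$ |
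| $k\le n-2$ | $\operatorname{im}\bigotimes_pN_p^*\ne0$ | $0$ |

Resonance has the following more explicit descriptions.

- **(a)** If $3k<2n-2$, resonance is equivalent to $\pi[n-k-2]$ being a summand of $\psi$.
- **(b)** Suppose that (R1) holds, that all $d_i\le2t$, and that the central values in (R2) are nonzero. Then the pair is resonant, and each $N_p^*$ is a nonzero multiple of $M_p(t)$.
- **(c)** Suppose that $\mathrm{SO}(W)$ is quasi-split at every prime. Then the pair is resonant if and only if (R1) holds, the central values in (R2) are nonzero, and $N_p(t)\neq0$ at the finitely many primes where $G$, $\pi$ or $\sigma$ ramifies.

For $II_{n,2}$ at level one no prime ramifies, and we recover the theorem of [MS]. The local terms cannot be omitted in general, as the example in §3 shows.

Let $\Theta$ be the span of the adelic translates of Borcherds' additive lifts of invariants of Weil representations, and of their twists by quadratic characters of the spinor norm.

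**Theorem B.** Let $k=n/2-1$ be the singular weight.

1. If $n\ge7$ is odd, there is no nonzero holomorphic modular form of weight $k$, for any arithmetic subgroup and any multiplier system of finite order.
2. If $n\ge6$ is even, then $\mathcal M_k=\Theta+\mathcal M_k^1$, and $\Phi$ gives an isomorphism
$$\mathcal M_k^1\cong\bigoplus_{(\pi,\sigma):\ \psi=\pi[k]}\ \bigotimes_p\operatorname{im}M_p\big(\tfrac{k+1}2\big).$$
Every summand is nonzero.
3. If $k$ is even and $\det V$ is not a square, then $\mathcal M_k=\Theta$. If $k$ is an odd integer, every $\pi$ occurring in (2) has complex multiplication by $\mathbb Q(\sqrt{-\det V})$.

**Theorem C.** The modular variety of $\mathrm O^+(II_{34,2})$ is of general type.

Together with [GHS3] and [MS], this settles the Kodaira dimension for all the lattices $II_{n,2}$.

Theorems A(1), A(2), B(1) and C do not depend on Arthur's classification. I do not decide whether singular weight forms exist for $n=5$. For groups that are not quasi-split, (R1) and (R2) give an exact criterion, but I do not prove that (R2) splits into separate conditions as in (c).

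## 2. Results used

**Eisenstein series** [MW, I.4.11, II.1, IV.1, IV.3]. The constant term of $E(\varphi,s)$ along $P$ is $\varphi y^s+M(s)\varphi\,y^{-s}$. Its constant terms along the other proper standard parabolic subgroups vanish. Its poles are those of its constant term, and its Laurent coefficients are orthogonal to cusp forms.

We have $M(s)M(-s)=1$. On the whole induced representation, $M(s)$ is holomorphic at $0$ and has at most simple poles at real $s>0$. An automorphic form whose cuspidal exponents are all strictly negative is square integrable.

**Franke's theorem** [Fr]. An automorphic form with given cuspidal support is a sum of Laurent coefficients of the Eisenstein series attached to that support.

**The archimedean factor** [MS, §4]. On $B$ we have $M(s)=\gamma(s)M_f(s)$, where $M_f=\bigotimes_pM_p$ and, up to a nonzero constant,
$$\gamma(s)=\frac{\Gamma(s)\Gamma(s+\frac12)}{(s+\frac{k-1}2)\,\Gamma(s+\frac{n+k-3}2)\,\Gamma(s-s_0)}.\tag{1}$$
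The computation in [MS] is a product of three real beta integrals and holds for all $n$ and $k$.

**Arthur parameters** [Ar; CZ, Theorem 2.1; Is; Shin]. A discrete automorphic representation of a special orthogonal group over $\mathbb Q$ has a parameter $\bigoplus\pi_i[d_i]$. The $\pi_i$ are self-dual unitary cuspidal representations of general linear groups, the pairs $(\pi_i,d_i)$ are distinct, and
$$\tau[d]=\tau\nu^{(d-1)/2}\oplus\tau\nu^{(d-3)/2}\oplus\dots\oplus\tau\nu^{-(d-1)/2}.$$
The parameter gives the infinitesimal character and almost all Satake parameters. For our $\sigma$, the infinitesimal character of $\psi$ is
$$\pm(\tfrac n2-2),\ \pm(\tfrac n2-3),\ \dots,\quad\text{ending with }\pm\tfrac12\text{ or with }0,0.\tag{2}$$

**Local packets** (needed only for A(c)). If $\mathrm{SO}(W)$ is quasi-split at every prime, then $\sigma_p$ belongs to the local Arthur packet of $\psi_p$ [Ta]. Let $\tau$ be a unitary discrete series representation of a $p$-adic general linear group. Mœglin [Mœ1] proves that the intertwining operator on $\mathrm{Ind}(\tau\nu^s\otimes\sigma_p)$, divided by the Langlands–Shahidi factor attached to $\tau$ and $\psi_p$, is holomorphic at real $s>0$.

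Locating poles of Eisenstein series through this normalization is Mœglin's method [Mœ1, Mœ2].

## 3. Proof of Theorem A

For real $s>0$ the archimedean intertwining operator is holomorphic and nonzero, because its inducing data are tempered. Hence $M_f(s)$ has at most simple poles at real $s>0$.

If $s_0>0$, then $\gamma$ has a simple zero at $s_0$ by (1), so $M(s)$ is holomorphic on $B$ at $s_0$. If $s_0<0$, then $\gamma(t)$ is finite and nonzero. For $t>0$ put $R=\operatorname{Res}_{s=t}M_f(s)$.

**Proposition 1.** We have
$$H=\begin{cases}\ker M(s_0)=\ker R&\text{if }s_0>0,\\ \ker(M(0)-1)&\text{if }s_0=0,\\ \operatorname{im}R&\text{if }s_0<0.\end{cases}$$

*Proof.* Let $\varphi$ belong to the right-hand side. In the three cases respectively, put
$$F=E(\varphi,s_0),\qquad F=\tfrac12E(\varphi,0),\qquad F=\operatorname{Res}_{s=t}E(\varphi',s)\quad\text{with }\gamma(t)R\varphi'=\varphi.$$
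The constant term of $F$ is $\varphi y^{s_0}$. On the tube domain this is an elliptic cusp form in one coordinate, so the antiholomorphic derivatives $X\in\mathfrak p_-$ kill it. Thus $XF$ is both cuspidal and orthogonal to cusp forms, and so it vanishes. Hence $F\in\mathcal M_k^1$ and $\Phi(F)=\varphi$.

Conversely, let $\varphi=\Phi(F)$. As in [MS], apply Franke's theorem and project to weight $k$. This gives a meromorphic germ $\phi(s)$, with values in a finite-dimensional subspace of $B$, such that $F-\operatorname{Res}_{s=s_0}E(\phi(s),s)$ is cuspidal. Therefore
$$\varphi y^{s_0}=\operatorname{Res}_{s=s_0}\big(\phi(s)y^s+M(s)\phi(s)y^{-s}\big).\tag{3}$$

Suppose $s_0\neq0$, and compare the coefficients of $y^{\pm s_0}(\log y)^j$. We find that $\phi$ has at most a simple pole, with residue $\varphi$, and that $h(s)=M(s)\phi(s)$ is holomorphic. If $s_0>0$, this gives $M(s_0)\varphi=0$. If $s_0<0$, then $\phi(s)=M(-s)h(s)$ gives $\varphi=-\gamma(t)Rh(s_0)$.

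Suppose $s_0=0$, and put $u(s)=\phi(s)-M(-s)\phi(-s)$. Then (3) reads $\varphi=\operatorname{Res}_{s=0}u(s)y^s$, so $u$ has at most a simple pole, with residue $\varphi$. Taking residues in $M(s)u(s)=-u(-s)$ gives $M(0)\varphi=\varphi$. ∎

This proves the first sentence of Theorem A and part (2).

### The case $k\ge n+1$

Let $\varphi\in B$. View $E=E(\varphi,s_0)$ as a smooth section of $\mathcal L^k$, where $\mathcal L$ is the Hodge bundle on a neat arithmetic quotient.

On such sections $\bar\partial^*\bar\partial$ is an affine function of the Casimir operator. The form $E$ has the same Casimir eigenvalue as the holomorphic function $\varphi y^{s_0}$. Hence $\alpha=\bar\partial E$ satisfies $\bar\partial\alpha=0$ and $\bar\partial^*\alpha=0$.

The constant term of $\alpha$ is $\bar\partial(M(s_0)\varphi\,y^{-s_0})$. Its exponent is negative, so $\alpha$ is square integrable.

The invariant Kähler metric is complete, the canonical bundle is $\mathcal L^n$, and the curvature of $\mathcal L$ is a positive multiple of the Kähler form. Regard $\alpha$ as an $(n,1)$-form with values in $\mathcal L^{k-n}$. The Kodaira–Nakano inequality on complete manifolds [De, Ch. VIII, §§3–4] gives
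$$c(k-n)\|\alpha\|^2\le\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2=0$$
with $c>0$. So $E$ is holomorphic, and its constant term has only the exponent $s_0$. Thus $M(s_0)\varphi=0$, which proves (1).

### The cases $k=n$ and $k\le n-2$

Here $t\in\frac12\mathbb Z_{>0}$, and $t=\frac12$ exactly when $k\in\{n-2,n\}$. Let $z$ be the first sum in (R2). Put $\delta=1$ if (R1) holds and $\delta=0$ otherwise.

**Lemma 2.** $\operatorname{ord}_{s=t}r(s)=z-\delta$.

*Proof.* The denominators of $r$ are evaluated at points greater than $1$, so they are finite and nonzero.

The factor $L(2s,\pi,\varrho)$ does not vanish at $t$, and can have a pole only if $t=\frac12$. In that case $k\equiv n\bmod2$. A self-dual $\pi$ of odd weight has nontrivial central character, so it is orthogonal. A self-dual $\pi$ of even weight has trivial central character, since otherwise it would be induced from a real quadratic field. Hence this factor has a simple pole at $t=\frac12$ exactly when $\pi\cong\pi^\vee$.

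Put $x_i=t-\frac{d_i-1}2\in\frac12\mathbb Z$. The archimedean factor of $L(s,\pi\times\pi_i)$ is a product of terms $\Gamma_{\mathbb C}(s+\mu)$ with $\mu\ge w+\frac{k-1}2$, where $w$ is an entry of the infinitesimal character of $\pi_i$. By (2) we have $w-\frac{d_i-1}2\ge2-\frac n2$, so
$$x_i+\mu\ge t+s_0+1\ge1.$$
Thus $L(s,\pi\times\pi_i)$ has the same order at $x_i$ as its completion.

By the theorems of Jacquet–Shalika and Shahidi, the only point of $\frac12\mathbb Z$ where the completion can vanish is $\frac12$. This corresponds to $d_i=2t$ and contributes $z$.

The completion has real poles only if $\pi_i\cong\pi^\vee$, and then it has simple poles at $0$ and $1$. The case $x_i=0$ would give $\psi$ the entry $\frac{k-1}2+t\ge\frac n2-1$, contrary to (2). The case $x_i=1$ means that $\pi[2t-1]=\pi[n-k-2]$ is a summand of $\psi$. It occurs at most once. ∎

**Lemma 3.** Let $\psi,\psi'$ be Arthur parameters, $\tau$ a unitary cuspidal representation, and $x\in\frac12\mathbb Z_{>0}$. Suppose that $\psi'$ and $\psi\oplus\tau\nu^x\oplus\tau^\vee\nu^{-x}$ agree at almost all primes. Then $\tau$ is self-dual and, if $x>\frac12$, $\tau[2x-1]$ is a summand of $\psi$.

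*Proof.* By the Jacquet–Shalika theorem the two multisets of cuspidal representations agree. So $\tau$ is self-dual, and $\psi'\oplus\tau[2x-1]=\psi\oplus\tau[2x+1]$ as multisets. A multiset has at most one decomposition into the centred strings $\pi_i[d_i]$. ∎

At an unramified prime, $N_p(s)$ preserves the normalized spherical vector by the Gindikin–Karpelevich formula. So $e_p\le0$ there.

Let $S$ be a large finite set of primes. On vectors that are spherical outside $S$, we have $M_f(s)=r(s)\bigotimes_{p\in S}N_p(s)$. Since the pole of $M_f$ is at most simple, Lemma 2 gives
$$z-\delta+\sum_{p\in S}e_p\ge-1.\tag{4}$$
Hence almost all $e_p$ vanish. Moreover, $R\ne0$ on $B(\pi,\sigma)$ exactly when (4) is an equality for large $S$. In that case $R$ is a nonzero multiple of $\bigotimes N_p^*$.

If $R\neq0$, the Eisenstein series has a nonzero residue at $t$ for a suitable archimedean vector. This residue is square integrable, and its Satake parameters are those of $\psi\oplus\pi\nu^t\oplus\pi^\vee\nu^{-t}$. Lemma 3 then gives $\delta=1$.

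So $R\ne0$ on $B(\pi,\sigma)$ exactly for resonant pairs. With Proposition 1 this proves (3).

*Proof of (b).* Here all $x_i\geq\frac12$. The representation $\pi_p$ is tempered, and each $\pi_{i,p}$ is unitary generic, with exponents of absolute value less than $\frac12$. So $r_p(t)$ is finite and nonzero.

An unnormalized intertwining operator never vanishes identically, as one sees from sections supported on the open Bruhat cell. Hence every $e_p\le0$. Since $z=0$ and $\delta=1$, inequality (4) forces every $e_p=0$. ∎

*Proof of (a).* The inequality $3k<2n-2$ implies $k<n-2$, so the condition is necessary by (R1). Conversely, suppose that $\pi[n-k-2]$ is a summand. It accounts for the $n-k-2$ largest entries of (2) and their negatives. The remaining entries have absolute value at most $k-\frac n2$. So every other summand has
$$d_i\le2k-n+1<n-k-1=2t,$$
and (b) applies. ∎

*Proof of (c).* It suffices to show that every $e_p\ge0$. Then $e_p=0$ at unramified primes, and (R2) holds exactly when each of its terms vanishes.

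If $\pi_p$ is a discrete series representation, $e_p\geq0$ is Mœglin's theorem. Otherwise $\pi_p$ is induced from two unitary characters. Then $N_p(s)$ is a product of two operators covered by her theorem and one normalized $\mathrm{GL}_2$ operator, which is holomorphic for $s>0$.

The Ramanujan conjecture for the $\pi_i$ is not needed. Any unbounded part of $\psi_p$ enters by parabolic induction with exponents outside $\frac12\mathbb Z$, so it contributes no zero or pole at $t$. ∎

**Example.** Take $W=(A_2\oplus A_2)\otimes\mathbb Q$ and $k=n=6$. Let $\sigma=1$, so that $\psi=1[3]\oplus1[1]$. Let $\pi$ belong to
$$\eta(\tau)^6\eta(3\tau)^6=q-6q^2+9q^3+\cdots.$$
This form is positive on the imaginary axis, so $L(\frac12,\pi)\ne0$. The level one criterion would therefore predict an obstruction.

However, $L_3(s,\pi)=(1-3^{-s-1/2})^{-1}$, so $r_3$ has a simple pole at $t=\frac12$. The group $\mathrm{SO}(W)(\mathbb Q_3)$ is compact, so the inducing data at $3$ are tempered and $M_3(t)$ is finite and nonzero. Thus $e_3=1$, and every element of $B(\pi,\sigma)$ that is spherical away from $3$ lies in $H$.

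## 4. Singular weight for even $n$

Let $k=n/2-1\ge2$. Let $\chi_V$ be the quadratic character attached to $(-1)^k\det V$.

Fourier expansions in singular weight are supported on isotropic vectors, because the theta components of the Fourier–Jacobi coefficients have weight zero. In particular there are no cusp forms, and $\Phi$ is injective.

The parameter $\psi$ has dimension $2k$, and $n-k-2=k$. So (R1) says that $\psi=\pi[k]$. Theorem A(3) and (b) now give the isomorphism in B(2). It remains to prove $\mathcal M_k=\Theta+\mathcal M_k^1$.

**Step 1: the quotient $\mathcal M_k/\mathcal M_k^1$.** Let $Q$ be the stabilizer of an isotropic line, with Levi factor $\mathrm{GL}_1\times\mathrm{SO}(V_1)$. The normalized exponents of $F\in\mathcal M_k$ along $P$, $Q$ and the minimal parabolic subgroup are $s_0$, $-1$ and $(-1,-k)$. They are strictly negative. Hence $\mathcal M_k$ consists of square integrable forms and is a semisimple module.

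The constant term along $Q$ is given by the constant Fourier coefficient. It is left invariant under $\mathrm{Spin}(V_1)(\mathbb R)$, and hence, by strong approximation, under $\mathrm{Spin}(V_1)(\mathbb A)$. It therefore gives an embedding
$$\mathcal M_k/\mathcal M_k^1\hookrightarrow\bigoplus_{\chi,\eta}I(\chi)\otimes\eta,\qquad I(\chi)=\mathrm{Ind}_{Q(\mathbb A_f)}^{G(\mathbb A_f)}(\chi\nu^{-1}\otimes1).$$
Here $\chi$ runs over Hecke characters of finite order, and $\eta$ over quadratic Hecke characters composed with the spinor norm. Multiplication by $\eta$ preserves $\mathcal M_k$ and $\mathcal M_k^1$.

A constituent of $I(\chi)$ has, at almost all primes, the Satake parameters of
$$\chi\nu^{-1}\oplus\chi^{-1}\nu\oplus1[n-1]\oplus\chi_V[1].$$
By Lemma 3 with $x=1$, only $\chi=\chi_V$ can occur in the image.

At each prime, the Jacquet module of $I(\chi_V)_p$ along $Q$ has three Bruhat pieces. On them $\mathrm{GL}_1$ acts with the distinct exponents $-1$, $-k$ and $1$. So the inducing character occurs exactly once, and Frobenius reciprocity shows that $I(\chi_V)_p$ has a unique irreducible submodule.

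Consequently $I(\chi_V)$ has at most one irreducible submodule $J$. By semisimplicity,
$$\mathcal M_k/\mathcal M_k^1\hookrightarrow\bigoplus_\eta J\otimes\eta.$$
The summands are pairwise non-isomorphic, since their parameters are $\eta[n-1]\oplus\eta\chi_V[3]$ and $n-1>3$. Twisting permutes them transitively. The image of $\Theta$ is a submodule stable under twisting, so it suffices to show that this image is nonzero.

**Step 2: an additive lift outside $\mathcal M_k^1$.** Take an even lattice $D\subset W$ of level $N$, and put $L=U\oplus U(N)\oplus D\subset V$, where $U$ is the hyperbolic plane.

After a partial Fourier transform, the Weil representation of $U(N)$ is the permutation representation of $\mathrm{SL}_2(\mathbb Z/N)$ on $(\mathbb Z/N)^2$. The vector
$$u=\sum_{a\bmod N}e^{2\pi ia/N}\,\mathfrak e_{(a,0)}\otimes\mathfrak e_0$$
is fixed by $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. In the permutation model it is supported at one primitive vector, whose stabilizer is $\langle T\rangle$. Hence
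$$\xi=\sum_{g\in\mathrm{SL}_2(\mathbb Z/N)/\langle T\rangle}gu$$
is invariant and satisfies $\langle\xi,u\rangle=\|u\|^2$. So the component $\xi(a)$ of $\xi$ at $\mathfrak e_{(a,0)}\otimes\mathfrak e_0$ is nonzero for some $a\ge1$. Take the least such $a$.

By [Bo, Theorem 14.3], the additive lift of $\xi$ is holomorphic of weight $k$, and one of its boundary values has Fourier coefficients proportional to
$$c(m)=\sum_{j\mid m}j^{k-1}\xi(m/j).$$
For large primes $p$ we get $c(pa)=p^{k-1}\xi(a)+O(1)$. This violates Deligne's bound for cusp forms, so the lift is not in $\mathcal M_k^1$. This proves B(2).

Finally, if $\psi=\pi[k]$, comparing determinants of Satake parameters gives $\omega_\pi^k=\chi_V$. Here the central character $\omega_\pi$ satisfies $\omega_\pi^2=1$. For even $k$ this forces $\chi_V=1$. For odd $k$ it gives $\pi\cong\pi^\vee\cong\pi\otimes\chi_V$. This proves B(3). ∎

## 5. Singular weight for odd $n$

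The idea is that a theta series of odd rank with nonzero constant term detects the square class of the scaling of its quadratic form.

Let $\dim W=2k\ge5$ be odd, and suppose that $F\ne0$ has weight $k$ for an arithmetic group $\Gamma$. Its Fourier expansion is supported on isotropic vectors, and $F$ is not constant. So we can choose rational tube coordinates in which
$$F(\tau,z,\tau')=\sum_{q(x)=ab}c(a,x,b)\,e\big(a\tau+(x,z)+b\tau'\big)$$
and $c(0,0,b_0)\ne0$ for some $b_0>0$. Here $e(u)=e^{2\pi iu}$, $q$ is the quadratic form on $W$, and $a,b\geq0$ are rational with bounded denominators.

By the congruence subgroup property for $\mathrm{Spin}(V)$ [Kn], $\Gamma$ contains the image of $\Gamma(N)\times\Gamma(N)\subset\mathrm{Spin}(2,2)$ for some $N$ divisible by $4$. On $z=0$ the two factors act separately on $\tau$ and $\tau'$. Let $\chi$ be the multiplier of $F$ on the first factor.

For $b>0$, the coefficient of $e(b\tau')$ is
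$$\phi_b(\tau,z)=\sum_xc\big(q(x)/b,x,b\big)\,e\big(\tau q(x)/b+(x,z)\big).$$
By invariance under Eichler transformations, its coefficients are periodic in $x$ modulo a lattice. So $\phi_b$ is a linear combination of theta series of lattice cosets for the form $q/b$. Since $\dim W$ is odd, this form has determinant $b\det W$ modulo squares.

Apply the theta transformation formula [Shim, Proposition 2.1]. There is an integer $N_b$ with the following property. If $g\in\Gamma(N)$ has lower row $(u,\ell)$ with $N_b\mid u$ and $\ell>0$, then $(u\tau+\ell)^{-k}\phi_b(g\tau,0)$ has constant term
$$\epsilon(g)\Big(\frac b\ell\Big)c(0,0,b),$$
where the root of unity $\epsilon(g)$ does not depend on $b$. By the modularity of $F$, this constant term also equals $\chi(g)c(0,0,b)$.

Suppose $c(0,0,b)\ne0$. Every large prime $\ell\equiv1\bmod N$ occurs in a matrix $g\in\Gamma(N)$ with lower row $(NN_bN_{b_0},\ell)$. Comparing $b$ with $b_0$ gives $\big(\frac{bb_0}\ell\big)=1$ for all these primes. Hence $\sqrt{bb_0}\in\mathbb Q(e^{2\pi i/N})$.

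It follows that the positive exponents of the nonzero boundary value
$$f(\tau')=\sum_bc(0,0,b)e(b\tau')$$
lie in finitely many square classes. The same holds for $f|_kh$ for every $h\in\mathrm{SL}_2(\mathbb Z)$, by the same argument applied to $F|_k(1,h)$.

Next we identify the multiplier of $f$. The coefficient of $e(a\tau)$ in $F$ is nonzero for some $a>0$, since otherwise $F$ would depend only on $\tau'$ and could not have weight $k$ in $\tau$. This coefficient is again a combination of Jacobi theta series, now in $(\tau',z)$. So on some principal congruence subgroup the multiplier of $f$ is the standard theta multiplier of weight $k$.

Therefore $f(N'\tau')\in M_k(\Gamma_1(N'^2))$ for a suitable even square $N'$. Each of its components with Dirichlet character is a linear combination of forms $(f|_kh)(N'\tau')$. So some nonzero form of half-integral weight $k$ on $\Gamma_0(N'^2)$, with character, has its exponents in finitely many square classes.

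Vignéras' theorem [Vi; Br] states that such a form has weight $\frac12$ or $\frac32$. This contradicts $k\ge\frac52$ and proves B(1). ∎

## 6. Proof of Theorem C

We follow [MS] in using a singular weight form to handle the ramification divisor. There are two new points. We bound the conditions at the one-dimensional cusps by the *mass* of the genus instead of its class number. We also bound the conditions at the boundary divisors over the zero-dimensional cusp.

Write $II_{34,2}=U\oplus\Lambda$, and put $\Gamma=\mathrm O^+(II_{34,2})$ and $\Gamma_0=\mathrm O^+(\Lambda)$. Let $\Lambda^+$ be the set of nonzero vectors of $\Lambda$ in the closed positive cone. Put $\langle\lambda,v\rangle=-(\lambda,v)$ and $|\lambda|=\langle\lambda,\lambda\rangle^{1/2}$.

The Fourier coefficients $c(\lambda)$ of a form with trivial character are $\Gamma_0$-invariant. Say that the form has *boundary order at least $d$* if
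$$c(\lambda)\ne0\ \Longrightarrow\ \langle\lambda,v\rangle\ge d\quad\text{for all }v\in\Lambda^+.$$
There is only one zero-dimensional cusp, so such a form vanishes to order at least $d$ along every toroidal boundary divisor.

We use the criterion of [GHS2, Theorem 1.1 and §2]; see also [Ma, Appendix] and [MS, §6]. The variety is of general type if, for some even $d$, a nonzero form of weight less than $34d$ has boundary order at least $d$ and vanishes to order at least $d$ along the ramification divisor. That divisor is the union of the mirrors of the roots.

The cusp form $\Delta E_4$ is positive on the imaginary axis, so its central $L$-value is nonzero. By the unconditional part of the singular weight theorem of [MS, §5], there is a nonzero $\Psi\in M_{16}(\Gamma,\det)$. It vanishes on every mirror.

It therefore suffices to find, for some even $d$, a nonzero $F\in M_{16d}(\Gamma,1)$ of boundary order at least $d$. The product $F\Psi^d$ then has weight $32d$ and satisfies the criterion.

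Put $\beta=\prod_{j=1}^{16}|B_{2j}|/4j$, where the $B_{2j}$ are Bernoulli numbers. By [GHS1, §3.3],
$$\dim M_{16d}(\Gamma,1)\sim\frac{2\cdot16^{34}}{34!}\cdot\frac{B_{18}}{18}\cdot\frac{B_{34}}{68}\,\beta d^{34}>10^{10}\beta d^{34}.\tag{5}$$
The inequality uses $16^{34}>34!$, $B_{18}>18$ and $B_{34}>4\cdot10^{11}$.

**Isotropic $v$.** The $\Gamma_0$-orbits of primitive isotropic $v\in\Lambda^+$ correspond to the even unimodular lattices $D$ of rank $32$. For each $D$ we must kill the Fourier–Jacobi coefficients of index $m<d$.

For $m>0$, such a coefficient corresponds to a modular form $h=(h_x)_{x\in D/mD}$ of weight $w=16d-16$ for a unitary representation of $\mathrm{SL}_2(\mathbb Z)$. This form vanishes once its coefficients of exponent at most $w/12$ vanish, by the maximum principle applied to $\|h\|^{12}/|\Delta|^w$.

Since $\mathrm O(D)\subset\Gamma$, we have $h_{gx}=h_x$ for all $g\in\mathrm O(D)$. Each $g\ne1$ has $O(m^{31})$ fixed points on $D/mD$. By Burnside's lemma there are $m^{32}/|\mathrm O(D)|+O(m^{31})$ orbits, and each orbit imposes at most $w/12+1$ linear conditions. The index $m=0$ imposes $O(d)$ conditions.

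The total number of conditions is thus at most
$$\Big(\frac{16}{12\cdot33}\sum_D\frac1{|\mathrm O(D)|}+o(1)\Big)d^{34}.$$
By the mass formula,
$$\sum_D\frac1{|\mathrm O(D)|}=\frac{|B_{16}|}{32}\prod_{j=1}^{15}\frac{|B_{2j}|}{4j}<\beta.$$
So for large $d$ there are fewer than $\beta d^{34}$ conditions.

**Non-isotropic $v$.** Impose the preceding conditions. Then every $\lambda$ with $c(\lambda)\neq0$ satisfies $\langle\lambda,\rho\rangle\ge d$ for all isotropic $\rho\in\Lambda^+$. In particular $|\lambda|>0$.

For non-isotropic $v\in\Lambda^+$, the reverse Cauchy–Schwarz inequality gives $\langle\lambda,v\rangle\ge|\lambda||v|\ge|\lambda|$. So it remains to kill those $c(\lambda)$ with $|\lambda|\le d$.

For such $\lambda$, the point $\lambda/|\lambda|$ of hyperbolic space $\mathbf H^{33}$ lies in
$$Y=\{u\in\mathbf H^{33}:\langle u,\rho\rangle\ge1\text{ for all isotropic }\rho\in\Lambda^+\}.$$
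This set omits a horoball at every cusp, so it is compact modulo $\Gamma_0$. Let $\Omega$ be the intersection of a Dirichlet polyhedron for $\Gamma_0$ with a ball so large that $Y\subset\Gamma_0\Omega$.

Each remaining orbit of $\lambda$ meets the bounded, Jordan measurable cone $[0,d]\cdot\Omega$. As $\Lambda$ is unimodular, this cone contains $(\operatorname{vol}(\Omega)/34+o(1))d^{34}$ lattice points. By [Em, Corollary 2],
$$\operatorname{vol}(\Omega)\le\operatorname{vol}(\Gamma_0\backslash\mathbf H^{33})=\zeta(17)\prod_{j=1}^{16}\frac{|B_{2j}|}{8j}<\beta.$$

Altogether, for large $d$ we have imposed fewer than $2\beta d^{34}$ linear conditions. By (5), a nonzero $F$ satisfies all of them. ∎
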